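\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A Short Proof of Global Existence for Systems of\\ Quadratic Nonlinear Schr\"odinger Equations in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper gives a short proof of Su's theorem \cite{Su} that small, localized solutions of quadratic Schr\"odinger systems in three dimensions are global and scatter, provided the interactions of type $u\bar u$ gain $\e$ derivatives at low frequency. We keep the same class of nonlinearities, the same norms and the same decay rate.

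The norm to be propagated carries the weight $|x|^{1+\alpha}$, with $\alpha<1/2$. Scaling and rotations, which are symmetries of all the linear flows at once, account for one power of $|x|$. The remaining weight $|x|^\alpha$ is handled by a single bilinear estimate at fixed time.

\subsection{Background}
In three dimensions the quadratic power is the Strauss exponent \cite{Strauss}, and the behavior of small solutions depends on the form of the nonlinearity. Global existence for combinations of $u^2$ and $\bar u^2$ is due to Hayashi and Naumkin \cite{HN}; see also \cite{HMN,Kawahara}. Germain, Masmoudi and Shatah \cite{GMS} gave another proof by the method of space-time resonances, and extended it to nonresonant systems.

For $|u|^2$, Ginibre and Hayashi \cite{GH} proved almost global existence, and Ikeda and Inui \cite{II} proved blow-up for some slowly decaying small data. Wang \cite{Wang} obtained global solutions after inserting $\e$ derivatives at low frequency. Su \cite{Su} then treated systems with arbitrary dispersion coefficients, containing both plain products and regularized terms. Later work includes that of Guo, Liu and Song \cite{GLS} on $|u|^2$ with fractional dispersion, and that of Bejenaru, Borges and Chan \cite{BBC} on a quadratic equation in the critical Sobolev space; the latter lists the unregularized $|u|^2$ problem as open. The only earlier proof of Su's theorem that we know of is the original one.

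\subsection{Main Result}
Let $c_1,\dots,c_N$ be nonzero real numbers and let $A_{lmn}\in\C$. The system, for $u_l:[1,\infty)\times\R^3\to\C$, is
\begin{equation}\label{pde}
\partial_tu_l=ic_l\Delta u_l+\sum_{c_m+c_n\ne0}A_{lmn}u_mu_n+\sum_{c_m+c_n=0}A_{lmn}Q(u_m,u_n),\qquad u_l(1)=u_{l0}.
\end{equation}
Here
\[
\F Q(u,v)(\xi)=\int b_Q(\xi,\eta)\hat u(\xi-\eta)\hat v(\eta)\,d\eta,\qquad b_Q(\xi,\eta)=q(\xi-\eta,\eta),
\]
and $q$ is symmetric in its two arguments. For dyadic numbers $K,K_1,K_2$, and with the cutoffs of Section \ref{notation}, write
\[
[b]=[b]_{K,K_1,K_2}=\big\|\F^{-1}\big(b(\xi,\eta)\,\tilde\psi(\xi/K)\,\tilde\psi((\xi-\eta)/K_1)\,\tilde\psi(\eta/K_2)\big)\big\|_{L^1(\R^6)}.
\]
Set $K_-=\min\{K,1\}$ and $K_+=\max\{K,1\}$. The hypothesis on $Q$ in \cite{Su} is that, for all $K,K_1,K_2$,
\begin{equation}\label{q}
[\nabla_\xi^i\nabla_\eta^jb_Q]\lesssim K_-^{\e}\,K^{-i}\min\{K_1,K_2\}^{-j},\qquad i+j\le2.
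\end{equation}
We fix parameters with
\begin{equation}\label{param}
0<\gamma<\e/3\le1/3,\qquad 1/2-\gamma/8<\alpha<1/2.
\end{equation}
This range contains that of \cite{Su}. For $0\le a<3/2$, let $Z_a$ be the space of $f\in L^2$ for which
\begin{equation}\label{Z}
\|f\|_{Z_a}=\sup_K\frac{K^a\,\||x|^af_K\|_{2}}{w(K)}<\infty,\qquad w(K)=K^{1/2+\gamma}K_+^{-2}.
\end{equation}
Put $Z=Z_{1+\alpha}$ and $Y=Z_\alpha$. By Plancherel's theorem, with $K=2^k$, the $Z$ norm is a constant multiple of Su's norm $\sup_k2^{-\gamma k+2k_++k/2+\alpha k}\|D_\xi^{1+\alpha}\hat f_k\|_2$, where $k_+=\max\{k,0\}$.

\begin{thm}\label{main}
Assume \eqref{q} and \eqref{param}. If $\e_0$ is small enough and
\[
\|u_{l0}\|_{H^{10}}+\|e^{-ic_l\Delta}u_{l0}\|_Z\le\e_0\qquad\text{for all }l,
\]
then \eqref{pde} has a unique solution in $C([1,\infty);H^{10})^N$. For all $l$ it satisfies
\begin{equation}\label{bound}
\sup_{t\ge1}\Big(\|u_l(t)\|_{H^{10}}+\|e^{-ic_lt\Delta}u_l(t)\|_Z+t^{1+\gamma/2}\|u_l(t)\|_{\infty}\Big)\lesssim\e_0,
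\end{equation}
and it scatters: $e^{-ic_lt\Delta}u_l(t)$ converges in $H^{10}\cap Z$ as $t\to\infty$.
\end{thm}

This is \cite[Theorem 1.1]{Su}, with the addition of scattering in $Z$. The proof there differentiates Duhamel's formula $1+\alpha$ times in $\xi$. It then integrates by parts in time, in frequency or in both, according to the frequency configuration and the relations among $c_l,c_m,c_n$. This requires several $L^p$ estimates for time derivatives of the profile, and a separate local theory in $Z$.

Our proof has three steps.
\begin{enumerate}
\item The $Z$ norm of $f$ is equivalent to the sum of the $Y$ norms of $f$ and of its derivatives along the dilation and rotation fields (Lemma \ref{equiv}).
\item When $t\partial_t$ is included in the dilation, these fields obey a Leibniz rule for every interaction (Lemma \ref{leibniz}).
\item Written in terms of profiles, each interaction maps $Y\times Z$ to $Y$ with norm $O(t^{-1-\delta})$ for some $\delta>0$ (Proposition \ref{key}).
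\end{enumerate}
One contraction on $[1,\infty)$ then proves the theorem. We never divide by the phase or by its gradient, and the cases $c_l=c_m$ and $1/c_l=1/c_m+1/c_n$ need no separate treatment.

Several ingredients come from earlier work. Commuting vector fields go back to Klainerman \cite{Kl}. Using the dilation field in place of a weight is an idea of Hayashi and Naumkin \cite{HNBO}, applied to Schr\"odinger systems without mass resonance by Li and Sunagawa \cite{LS}; dilations and rotations are used together for water waves in \cite{GMScap}. The dyadic setting and the $H^{10}$ estimate follow Wang \cite{Wang}. From Su \cite{Su} we take the interpolation between integer weights, and the observation, made there for comparable frequencies, that a loss of $t^\alpha$ is affordable when $\alpha<1/2$. Our contribution is the reduction to Proposition \ref{key} and its proof.

Sections \ref{background} and \ref{prelim} contain the tools. Section \ref{mainproof} deduces the theorem from Proposition \ref{key}, which is proved in Section \ref{keyproof}. No result of \cite{Su} is used.

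\subsection{Notations}\label{notation}
We use $\hat f(\xi)=\F f(\xi)=(2\pi)^{-3}\int e^{-ix\cdot\xi}f(x)\,dx$ and $D=-i\nabla$. The $L^p$ norm is $\|\cdot\|_p$, and
\[
\|f\|_{(a)}=\||x|^af\|_2,\qquad \frac1{p(a)}=\frac12-\frac a3\qquad(0\le a\le3/2).
\]
The letters $K,K_1,K_2,L$ range over $2^{\mathbb Z}$, and $\lambda=\min\{K,K_1,K_2\}$. Let $\Omega_K=\{K/4\le|\xi|\le K\}$. The smooth function $\psi$ is supported in $\Omega_1$ and satisfies $\sum_K\psi(\xi/K)=1$ for $\xi\neq0$. We write $f_K=P_Kf=\psi(D/K)f$. Of the cutoff $\tilde\psi\in C_c^\infty(\R^3\setminus\{0\})$ in \cite{Su} we only use that it equals $1$ for $1/16\le|\xi|\le4$. A function in $L^2$ \emph{has frequency $K$} if its Fourier transform is supported in $K/8\le|\xi|\le2K$.

Throughout,
\[
s=1+\alpha,\qquad \delta=\alpha(1/2-\alpha).
\]
By \eqref{param} we have $\delta<\gamma/16$, $\gamma<1/3$ and $\alpha>11/24$. Hence
\begin{equation}\label{exponents}
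0<2\delta<\gamma,\qquad \gamma+\delta<\min\{\e,\alpha\}.
\end{equation}
Implicit constants may depend on the parameters, the coefficients, the symbols and the cutoffs. They do not depend on $t$ or on the frequencies.

\section{Background Estimates}\label{background}
\subsection{Tools for Fractional Weights}
We use the following case of the Stein--Weiss interpolation theorem \cite[Theorem 5.4.1]{BL}.

\begin{lem}\label{SW}
Let $T$ be a linear operator on $L^2$ such that $\|Th\|_{(j)}\le C_j\|h\|_{(j)}$ for $j=0,1$. Then $\|Th\|_{(\beta)}\lesssim C_0^{1-\beta}C_1^\beta\|h\|_{(\beta)}$ for $0<\beta<1$.
\end{lem}

\begin{lem}\label{weights}
If $\chi\in C_c^\infty(\R^3)$ and $0\le a\le a'<3/2$, then
\[
K^a\|\chi(D/K)f\|_{(a)}\lesssim K^{a'}\|f\|_{(a')}.
\]
\end{lem}
\begin{proof}
By scaling, take $K=1$. We have $\langle x\rangle^{a'}|\chi(D)f|\lesssim\rho*(\langle x\rangle^{a'}|f|)$ with $\rho=\langle x\rangle^{a'}|\F^{-1}\chi|\in L^1\cap L^2$. The norms of $\langle x\rangle^{a'}f$ in $L^2(|x|>1)$ and in $L^1(|x|\le1)$ are both $O(\|f\|_{(a')})$, the second by Cauchy--Schwarz and $a'<3/2$. Apply Young's inequality to the two parts.
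\end{proof}

In particular, $K^a\|f\|_{(a)}\lesssim K^{a'}\|f\|_{(a')}$ if $f$ has frequency $K$. Since $\sum_Kw(K)<\infty$, this gives continuous embeddings of Banach spaces $Z_{a'}\subset Z_a\subset L^2$.

\subsection{Linear Schr\"odinger Equation}
For real $c\ne0$, $t>0$ and $0\le a<3/2$,
\begin{equation}\label{decay}
\|e^{ict\Delta}f\|_{p(a)}\lesssim t^{-a}\|f\|_{(a)}.
\end{equation}
Indeed, $|e^{ict\Delta}f(x)|=Ct^{-3/2}|\hat G(x/2ct)|$ with $G(y)=e^{i|y|^2/4ct}f(y)$, and Sobolev's inequality gives $\|\hat G\|_{p(a)}\lesssim\|G\|_{(a)}=\|f\|_{(a)}$. We also use Bernstein's inequality: if $u$ has frequency $K$, then
\begin{equation}\label{bernstein}
\|u\|_{p(a')}\lesssim K^{a'-a}\|u\|_{p(a)},\qquad 0\le a\le a'\le3/2.
\end{equation}

\subsection{Bilinear Estimates}\label{bilsec}
Fix $(l,m,n)$, let $\phi(\xi,\eta)=c_l|\xi|^2-c_m|\xi-\eta|^2-c_n|\eta|^2$, and define
\[
\F B_t^b(g,f)(\xi)=\int e^{it\phi(\xi,\eta)}\,b(\xi,\eta)\,\hat g(\xi-\eta)\hat f(\eta)\,d\eta.
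\]
Thus $B_t^b(g,f)=e^{-ic_lt\Delta}B_0^b(e^{ic_mt\Delta}g,e^{ic_nt\Delta}f)$.

For a fixed $\chi\in C_c^\infty(\R^3)$, each of $\chi(\xi/K)$, $\chi((\xi-\eta)/K_1)$ and $\chi(\eta/K_2)$ is the Fourier transform of a measure on $\R^6$ of total variation $O(1)$. Therefore
\begin{equation}\label{algebra}
[1]\lesssim1,\qquad[\xi_jb]\lesssim K[b],\qquad[\eta_jb]\lesssim K_2[b].
\end{equation}

\begin{defn}
A symbol $b$ is \emph{admissible} if it is of one of two types.
\begin{itemize}
\item[(P)] (Product.) The symbol $b$ is constant and $c_m+c_n\ne0$. We then set $\nu=1$.
\item[(R)] (Regularized.) The symbol $b$ is $C^1$ where $\xi,\eta,\xi-\eta\ne0$, and $[b]+\lambda[\nabla_{\xi,\eta}b]\lesssim K_-^\e$ for all $K,K_1,K_2$. We then set $\nu=K_-^\e$.
\end{itemize}
\end{defn}

In both cases $[b]+\lambda[\nabla b]\lesssim\nu\le1$. All symbols in \eqref{pde} are admissible. An admissible symbol is bounded, so
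\begin{equation}\label{trivial}
\|\F B_t^b(g,f)\|_\infty\lesssim\|g\|_2\|f\|_2.
\end{equation}
This justifies expanding both inputs into dyadic pieces.

The substitution $\sigma(\xi,\eta)=(\xi,\xi-\eta)$ exchanges $g$ with $f$ and $c_m$ with $c_n$, and replaces $b$ by $b\circ\sigma$. It preserves admissibility, because $[b\circ\sigma]_{K,K_1,K_2}=[b]_{K,K_2,K_1}$.

If $v_0,v_1,v_2$ have frequencies $K,K_1,K_2$, and $1/p_0+1/p_1+1/p_2=1$, then
\begin{equation}\label{holder}
|\langle B_0^b(v_1,v_2),v_0\rangle|\lesssim[b]\,\|v_0\|_{p_0}\|v_1\|_{p_1}\|v_2\|_{p_2}.
\end{equation}
To see this, insert the three cutoffs $\tilde\psi$ and write the localized symbol as an integral of characters. Each character only translates the functions, so H\"older's inequality applies.

\begin{lem}\label{bilinear}
Let $g,f$ have frequencies $K_1,K_2$, and let $a_1,a_2\in[0,3/2)$ satisfy $a_1+a_2\le3/2$. Then
\[
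\|\F B_t^b(g,f)\|_{L^2(\Omega_K)}\lesssim[b]\,\lambda^{3/2}(t\lambda)^{-a_1-a_2}\|g\|_{(a_1)}\|f\|_{(a_2)}.
\]
\end{lem}
\begin{proof}
We argue by duality, using \eqref{holder} with $v_1=e^{ic_mt\Delta}g$, $v_2=e^{ic_nt\Delta}f$, $\|v_0\|_2=1$ and $\hat v_0$ supported in $\Omega_K$. In the triple $(0,a_1,a_2)$, add $3/2-a_1-a_2$ to one entry whose function has frequency $\lambda$. The new triple $(a_0',a_1',a_2')$ has sum $3/2$, so we may take $p_i=p(a_i')$. By \eqref{bernstein}, returning to the original exponents costs $\lambda^{3/2-a_1-a_2}$. Now apply \eqref{decay} to $v_1$ and $v_2$.
\end{proof}

\section{Preliminary Estimates}\label{prelim}
\subsection{Sobolev and $L^\infty$ norms}
Let $\|u\|_W=\sum_K\|u_K\|_\infty$. By \eqref{bernstein}, $\|u\|_\infty\le\|u\|_W\lesssim\|u\|_{H^{10}}$.

\begin{lem}\label{energy}
For real $c\neq0$, $t>0$ and admissible $b$,
\begin{align}
\|e^{ict\Delta}f\|_W&\lesssim t^{-1-\gamma/2}\|f\|_Z,\label{Wdecay}\\
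\|B_0^b(u,v)\|_{H^{10}}&\lesssim\|u\|_{H^{10}}\|v\|_W+\|u\|_W\|v\|_{H^{10}}\lesssim\|u\|_{H^{10}}\|v\|_{H^{10}}.\label{tame}
\end{align}
\end{lem}
\begin{proof}
Use \eqref{bernstein}, \eqref{decay} and Lemma \ref{weights}, with $a=0$ and with $a=s$. This gives
\[
\|e^{ict\Delta}f_K\|_\infty\lesssim K^{2+\gamma}\min\{1,(tK^2)^{-s}\}\|f\|_Z.
\]
Since $2+\gamma<2s$, summing over $K$ gives \eqref{Wdecay}.

For type (P), \eqref{tame} follows from the usual product estimate in $H^{10}\cap L^\infty$. For type (R), by symmetry it suffices to sum the terms with $K_2\le K_1$. These vanish unless $K\le8K_1$, and then \eqref{holder} gives
\[
K_+^{10}\|P_KB_0^b(u_{K_1},v_{K_2})\|_2\lesssim K_-^\e K_+^{10}\|u_{K_1}\|_2\|v_{K_2}\|_\infty\lesssim(K/K_1)^\e\|u_{K_1}\|_{H^{10}}\|v_{K_2}\|_\infty.
\]
Sum over $K_2$, and use the convolution inequality $\ell^1*\ell^2\subset\ell^2$ for the sum over $K_1\geq K/8$.
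\end{proof}

\subsection{Vector Field Estimates}
Let $M$ be the $3\times3$ identity matrix or one of the three elementary antisymmetric matrices. Set $\kappa=2$ in the first case and $\kappa=0$ in the others. Define
\[
\F(\Gamma_Mf)=M\xi\cdot\nabla_\xi\hat f\quad\text{on }\R^3\setminus\{0\},\qquad S_M=\Gamma_M-\kappa t\partial_t.
\]
Identities involving these operators are understood on the Fourier side, as distributions on $\xi\ne0$.

\begin{lem}\label{equiv}
For $f\in L^2$ we have $\|f\|_Z\sim\|f\|_Y+\sum_M\|\Gamma_Mf\|_Y$.
\end{lem}
\begin{proof}
Write $\Gamma_I=\xi\cdot\nabla$ and $\Gamma_{ij}=\xi_i\partial_j-\xi_j\partial_i$ on the Fourier side. Then $|\xi|^2\partial_j=\xi_j\Gamma_I+\sum_i\xi_i\Gamma_{ij}$. This and the product rule give
\begin{align*}
Kx_jf_K&=\chi(D/K)f+\sum_M\chi(D/K)\Gamma_Mf,\\
P_K\Gamma_Mf&=\chi(D/K)f+K\sum_j\chi(D/K)(x_jf_K),
\end{align*}
where each occurrence of $\chi$ stands for some function in $C_c^\infty(\R^3\setminus\{0\})$ independent of $K$. Such a multiplier is bounded for $\|\cdot\|_{(\alpha)}$ by Lemma \ref{weights}. It sees only $O(1)$ dyadic pieces, all with frequency comparable to $K$, so $K^\alpha\|\chi(D/K)g\|_{(\alpha)}\lesssim w(K)\|g\|_Y$. Since $\|f_K\|_{(s)}\sim\sum_j\|x_jf_K\|_{(\alpha)}$ and $Z\subset Y$, the two identities give the two inequalities.
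\end{proof}

Let $X$ be the Banach space of $f\in C([1,\infty);H^{10})\cap C^1([1,\infty);L^2)$ with finite norm
\[
\|f\|_X=\sup_{t\ge1}\big(\|f(t)\|_{H^{10}}+\|f(t)\|_Z+t\|\partial_tf(t)\|_Y\big).
\]
By Lemma \ref{equiv},
\begin{equation}\label{Sbound}
\|S_Mf(t)\|_Y\lesssim\|f\|_X.
\end{equation}

\begin{lem}\label{leibniz}
Let $b$ be of type (P), or let $b=b_Q$. For each $M$ there is an admissible symbol $b'$ such that, for $g,f\in X$,
\begin{equation}\label{commute}
S_M\big(B_t^b(g,f)\big)=B_t^b(S_Mg,f)+B_t^b(g,S_Mf)+B_t^{b'}(g,f).
\end{equation}
\end{lem}
\begin{proof}
Let $V=M\xi\cdot\nabla_\xi+M\eta\cdot\nabla_\eta$ and $b'=(V+\operatorname{tr}M)b$. Since a divergence integrates to zero,
\[
M\xi\cdot\nabla_\xi\int G\,d\eta=\int(V+\operatorname{tr}M)G\,d\eta.
\]
We have $V\phi=\kappa\phi$ for all values of $c_l,c_m,c_n$. Also $V$ acts as $\Gamma_M$ on each of $\hat g(\xi-\eta)$ and $\hat f(\eta)$. Hence
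\[
\Gamma_MB_t^b(g,f)=B_t^b(\Gamma_Mg,f)+B_t^b(g,\Gamma_Mf)+B_t^{b'}(g,f)+i\kappa tB_t^{\phi b}(g,f).
\]
This computation is valid for finite sums of dyadic pieces, whose Fourier transforms are $H^1$ functions with compact support away from zero. It passes to the limit by Cauchy--Schwarz, as in \eqref{trivial}. Indeed, $b'$ is bounded by the next paragraph, the dyadic expansions of $g$ and $f$ converge in $H^{10}$, and $\|\Gamma_Mf_K\|_2\lesssim K\|f_K\|_{(1)}\lesssim w(K)\|f\|_Z$ is summable, as is $\|\Gamma_Mg_K\|_2$. Moreover, $\F B_t^b(g,f)$ is $C^1$ in $t$ with values in $L^\infty_{\rm loc}$, and
\[
\partial_t\big(B_t^b(g,f)\big)=B_t^b(\partial_tg,f)+B_t^b(g,\partial_tf)+iB_t^{\phi b}(g,f).
\]
Subtracting $\kappa t$ times this identity gives \eqref{commute}.

It remains to check that $b'$ is admissible. If $b$ is constant, so is $b'$. If $b=b_Q$ and $K_2\le K_1$, then \eqref{q} and \eqref{algebra} give
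\[
[b']+K[\nabla_\xi b']+K_2[\nabla_\eta b']\lesssim K_-^\e,
\]
which implies the bound in (R). Both $b_Q$ and $V$ are invariant under $\sigma$. Hence $b'\circ\sigma=b'$, and the bound in (R) holds for $K_1<K_2$ as well.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
The following estimate is proved in Section \ref{keyproof}.

\begin{prop}\label{key}
For every admissible $b$ and every $t\geq1$,
\[
\|B_t^b(g,f)\|_Y+\|B_t^b(f,g)\|_Y\lesssim t^{-1-\delta}\|g\|_Y\|f\|_Z.
\]
\end{prop}

In terms of the profiles $f_l=e^{-ic_lt\Delta}u_l$, the system \eqref{pde} reads
\begin{equation}\label{duhamel}
f_l(t)=e^{-ic_l\Delta}u_{l0}+\sum_{m,n}A_{lmn}\int_1^tB_r^{b}(f_m(r),f_n(r))\,dr,
\end{equation}
where $b=1$ if $c_m+c_n\ne0$ and $b=b_Q$ otherwise. Fix one term of the sum, take $g,f\in X$ of norm at most $1$, and put $F(t)=B_t^b(g(t),f(t))$.

By Lemma \ref{energy}, $F$ is continuous in $H^{10}$ and $\|F(t)\|_{H^{10}}\lesssim t^{-1-\gamma/2}$. By Proposition \ref{key}, \eqref{commute} and \eqref{Sbound},
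\begin{equation}\label{Fbound}
\|F(t)\|_Y+\sum_M\|S_MF(t)\|_Y\lesssim t^{-1-\delta}.
\end{equation}
Since $\Gamma_MF=S_MF-\kappa F+\kappa\partial_t(tF)$, for $1\le t_1\le t_2$ we have
\begin{equation}\label{identity}
\Gamma_M\int_{t_1}^{t_2}F\,dt=\int_{t_1}^{t_2}(S_MF-\kappa F)\,dt+\kappa\big(t_2F(t_2)-t_1F(t_1)\big).
\end{equation}
The right side is $O(t_1^{-\delta})$ in $Y$, by \eqref{Fbound} and Minkowski's inequality on each dyadic piece. Lemma \ref{equiv} and $\delta<\gamma/2$ now give
\begin{equation}\label{cauchy}
\Big\|\int_{t_1}^{t_2}F\,dt\Big\|_{H^{10}}+\Big\|\int_{t_1}^{t_2}F\,dt\Big\|_Z\lesssim t_1^{-\delta}.
\end{equation}
Together with $t\|F(t)\|_Y\lesssim1$, this shows that $\|\int_1^tF\|_X\lesssim1$.

Thus \eqref{duhamel} has the form $\vec f=\vec f_0+\mathcal B(\vec f,\vec f)$ in $X^N$, equipped with the maximum norm. Here $\|\vec f_0\|\le\e_0$, and $\mathcal B$ is a bounded bilinear map, of norm $C$ say. If $8C\e_0\le1$, the right side is a contraction of the closed ball of radius $2\e_0$. Its fixed point gives a global solution, and \eqref{bound} follows from the definition of $X$ and \eqref{Wdecay}. By \eqref{cauchy}, each profile converges in $H^{10}\cap Z$, with error $O(\e_0^2t^{-\delta})$. Uniqueness in $C([1,T];H^{10})^N$, for every $T$, follows from \eqref{tame} and Gronwall's inequality. \qed

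\section{Proof of Proposition \ref{key}}\label{keyproof}
By the symmetry $\sigma$ of Section \ref{bilsec}, it suffices to estimate $B_t^b(g,f)$.

\subsection{One dyadic interaction}
Call an interaction $(K,K_1,K_2)$ \emph{special} if $b$ is of type (P) and $\lambda=K$. Set $\mu=K$ for special interactions and $\mu=K_2$ for all others.

\begin{lem}\label{dyadic}
With $\tau=t\lambda K_2$,
\[
\|P_KB_t^b(g_{K_1},f_{K_2})\|_{(\alpha)}\lesssim\nu\,\lambda^{3/2}\,\tau^{-1-\delta}\,(\mu/\lambda)^\alpha\,\|g_{K_1}\|_{(\alpha)}\,K_2^s\|f_{K_2}\|_{(s)}.
\]
\end{lem}
\begin{proof}
Write $f$ for $f_{K_2}$ and normalize $\|f\|_{(s)}=K_2^{-s}$. By Lemma \ref{weights}, $\|f\|_{(a)}\lesssim K_2^{-a}$ for $0\le a\le s$. We claim that, for every $h$ of frequency $K_1$,
\begin{align}
\|P_KB_t^b(h,f)\|_{(0)}&\lesssim\nu\lambda^{3/2}\min\{1,\tau^{-s}\}\,\|h\|_{(0)},\label{end0}\\
\|P_KB_t^b(h,f)\|_{(1)}&\lesssim\nu\lambda^{3/2}(\mu/\lambda)(\tau^{-s}+\tau^{-1/2})\,\|h\|_{(1)}.\label{end1}
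\end{align}
These imply the lemma. Choose a smooth $\chi$ equal to $1$ on $\Omega_1$ and supported in $1/8\le|\xi|\le2$. By Lemma \ref{weights}, the operator $Th=P_KB_t^b(\chi(D/K_1)h,f)$ satisfies the same two bounds for all $h\in L^2$. Apply Lemma \ref{SW} with $\beta=\alpha$ and $h=g_{K_1}$. For $\tau\ge1$ the resulting power of $\tau$ is
\[
\tau^{-(1-\alpha)s-\alpha/2}=\tau^{-1-\delta},
\]
and for $\tau\le1$ it is $\tau^{-\alpha s}\le\tau^{-1-\delta}$.

The bound \eqref{end0} is Lemma \ref{bilinear} with $(a_1,a_2)=(0,0)$ and $(0,s)$.

To prove \eqref{end1}, let $V=\partial_{\xi_j}+\theta\partial_{\eta_j}$ for a real constant $\theta$. Differentiating $\F B_t^b(h,f)$ in $\xi_j$ is the same as applying $V$ to the integrand. Hence
\begin{equation}\label{xrule}
x_jB_t^b(h,f)=(1-\theta)B_t^b(x_jh,f)+\theta B_t^b(h,x_jf)-tB_t^{(V\phi)b}(h,f)+iB_t^{Vb}(h,f).
\end{equation}
On the Fourier side this holds for $\xi\neq0$, and on all of $\R^3$ if $b$ is constant. It is a form of the usual Leibniz rule for the operators $x+2ict\nabla$. We have
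\[
V\phi=2\big(c_l-(1-\theta)c_m\big)\xi_j+2\big(c_m-\theta(c_m+c_n)\big)\eta_j.
\]
For a special interaction, take $\theta=c_m/(c_m+c_n)$, which removes $\eta_j$. This is the only use of the condition $c_m+c_n\ne0$. For any other interaction, take $\theta=1-c_l/c_m$, which removes $\xi_j$. In both cases \eqref{algebra} gives $[(V\phi)b]\lesssim\mu\nu$. Also $[Vb]+K^{-1}[b]\lesssim\nu/\lambda$.

To bound $\|x_jP_KB_t^b(h,f)\|_2$, we estimate in $L^2(\Omega_K)$ the Fourier transforms of the four terms in \eqref{xrule}. We also need that of $K^{-1}B_t^b(h,f)$, which arises when $\partial_{\xi_j}$ falls on $\psi(\xi/K)$. Multiplication by $x_j$ does not enlarge Fourier supports, so Lemma \ref{bilinear} applies to all five terms:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
\text{term}&(a_1,a_2)&\text{bound, divided by }\nu\lambda^{3/2}\|h\|_{(1)}\\ \hline
B_t^b(x_jh,f)&(0,s)&\tau^{-s}\\
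B_t^b(h,x_jf)&(1,\alpha)&\tau^{-s}\\
tB_t^{(V\phi)b}(h,f)&(1,1/2)&(\mu/\lambda)\,\tau^{-1/2}\\
B_t^{Vb}(h,f)\ \text{ and }\ K^{-1}B_t^b(h,f)&(1,\alpha)&(K_2/\lambda)\,\tau^{-s}
\end{array}
\]
If the interaction is not special, then $\mu=K_2\geq\lambda$ and \eqref{end1} follows.

For a special interaction we may take $b=1$. Then $Vb=0$, and it remains to remove the factor $K_2/\lambda$ from the bound on $K^{-1}B_t^1(h,f)$. Here $V\phi=2c\,\xi_j$ for a real constant $c$ independent of $j$. Consider the compactly supported function $H=e^{-ict|\xi|^2}\F B_t^1(h,f)$. By \eqref{xrule},
\[
|\partial_jH|\lesssim\big|\F\big(e^{ic_mt\Delta}(x_jh)\cdot e^{ic_nt\Delta}f\big)\big|+\big|\F\big(e^{ic_mt\Delta}h\cdot e^{ic_nt\Delta}(x_jf)\big)\big|.
\]
Note that $2<3/s<3$, and that $1/p(a_1)+1/p(a_2)=1-s/3$ when $a_1+a_2=s$. We apply the Sobolev, Hausdorff--Young and H\"older inequalities, and then \eqref{decay} with the exponents in the first two rows of the table. This gives
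\[
\|H\|_{3/\alpha}\lesssim\|\nabla H\|_{3/s}\lesssim(tK_2)^{-s}\|h\|_{(1)}.
\]
Since $\lambda=K$, H\"older's inequality on $\Omega_K$ yields
\[
K^{-1}\|H\|_{L^2(\Omega_K)}\lesssim K^{1/2-\alpha}\|H\|_{3/\alpha}\lesssim\lambda^{3/2}\tau^{-s}\|h\|_{(1)}.
\]
This completes the proof of \eqref{end1}.
\end{proof}

\subsection{Summation}
Let $\|g\|_Y=\|f\|_Z=1$ and fix $K$. By Lemma \ref{dyadic} and \eqref{Z},
\[
t^{1+\delta}\,\frac{K^\alpha\|P_KB_t^b(g_{K_1},f_{K_2})\|_{(\alpha)}}{w(K)}\lesssim E:=\nu\,\frac{w(K_1)w(K_2)}{w(K)}\,\frac{\lambda^{1/2-\delta}}{K_2^{1+\delta}}\Big(\frac{K\mu}{K_1\lambda}\Big)^\alpha.
\]
The left side vanishes unless the two largest of $K,K_1,K_2$ are comparable. So each value of $L=\min\{K_1,K_2\}$ corresponds to $O(1)$ contributing pairs $(K_1,K_2)$. We show that every such pair satisfies
\begin{equation}\label{E}
E\lesssim L^{\gamma-2\delta}L_+^{-1}.
\end{equation}
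Recall that $\nu\le1$ and $\mu\le K_2$.
\begin{itemize}
\item If $\lambda=K_2$, then $K\sim K_1$ and $E\lesssim w(L)L^{-1/2-2\delta}=L^{\gamma-2\delta}L_+^{-2}$.
\item If $\lambda=K_1$, then $K\sim K_2$ and $E\lesssim(L/K)^{1+\delta-2\alpha}L^{\gamma-2\delta}L_+^{-2}$. The first factor is at most $1$, since $2\alpha<1$.
\item If $\lambda=K$, then $K_1\sim K_2\sim L$ and
\[
E\lesssim\nu\,(\mu/L)^\alpha\,(L/K)^{\gamma+\delta}\,L^{\gamma-2\delta}L_+^{-2}.
\]
We use \eqref{exponents}. For type (P), $\nu(\mu/L)^\alpha=(K/L)^\alpha\le(K/L)^{\gamma+\delta}$. For type (R), $\nu(\mu/L)^\alpha\sim K_-^\e\le K^{\gamma+\delta}\le(K/L)^{\gamma+\delta}L_+$.
\end{itemize}
This proves \eqref{E}. Since $0<\gamma-2\delta<1$, its right side is summable over $L$. Taking the supremum over $K$ proves Proposition \ref{key}. \qed

\begin{rem}
The local theory in \cite{Su} also gives continuity of the profiles with values in $Z$, and this can be recovered here. By \eqref{identity} and Lemma \ref{equiv}, it is enough to show that the function $F$ of Section \ref{mainproof} is continuous in $Y$. Interpolate \eqref{end0} and \eqref{end1} with an exponent $\beta<1/2$ slightly larger than $\alpha$. This replaces $\delta$ by $(1-\beta)s+\beta/2-1\in(0,\delta)$, and the same summation shows that $F$ is bounded in $Z_\beta$. Also $F$ is continuous in $Z_0$, because it is continuous in $H^{10}$ and $\|F_K\|_2\lesssim K^{3/2}$ by \eqref{trivial}. H\"older's inequality then gives continuity in $Z_\alpha=Y$.
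\end{rem}

\end{document}
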